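\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremf}{Th\'eor\`eme}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the Milnor--Wood inequality\\ for local products of hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bucher and Gelander proved that a flat oriented vector bundle $\xi$ of rank $2n$ over a closed manifold $M$ locally isometric to a product of $n$ hyperbolic planes satisfies $|\chi(\xi)|\le 2^{-n}|\chi(M)|$. This note gives a short proof, based on a harmonic metric and an elementary lemma on Pfaffians. The proof uses neither superrigidity nor bounded cohomology, and it makes no distinction between reducible and irreducible manifolds.

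\medskip
\noindent\textbf{R\'esum\'e. Une preuve courte de l'in\'egalit\'e de Milnor--Wood pour les produits locaux de plans hyperboliques.}
Nous red\'emontrons l'in\'egalit\'e de Bucher et Gelander \`a l'aide d'une m\'etrique harmonique et d'un lemme \'el\'ementaire sur les pfaffiens. La preuve n'utilise ni superrigidit\'e ni cohomologie born\'ee, et ne distingue aucun cas.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Le r\'esultat suivant est d\^u \`a Bucher et Gelander \cite{BG08,BG11}.

\begin{theoremf}
Sur une vari\'et\'e ferm\'ee $M$ localement isom\'etrique au produit de $n$ plans hyperboliques, tout fibr\'e vectoriel plat orient\'e $\xi$ de rang $2n$ v\'erifie $|\chi(\xi)|\le 2^{-n}|\chi(M)|$.
\end{theoremf}

Voici le plan de notre preuve. On se ram\`ene au cas o\`u $\xi$ porte une m\'etrique harmonique \cite{Co88}. Une int\'egration par parties montre que la courbure de la connexion m\'etrique s'\'ecrit $\sum F_i\omega_i$, o\`u les $\omega_i$ sont les formes d'aire des facteurs et o\`u chaque $F_i$ est le commutateur de deux matrices qui commutent aux autres $F_j$. Si la forme d'Euler est non nulle en un point, on en d\'eduit qu'en ce point $\Pf(\sum t_iF_i)$ est un multiple non nul de $t_1\cdots t_n$. Le fibr\'e se scinde alors en $n$ fibr\'es plats de rang $2$, un par facteur. L'argument de Hitchin \cite{Hi87} fournit la constante $1/2$ pour chacun d'eux.

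\section{Historical introduction}

In 1958 Milnor \cite{Mi58} showed that the Euler number of a flat oriented plane bundle over a closed hyperbolic surface $\Sigma$ is at most $\frac12|\chi(\Sigma)|$ in absolute value. Wood \cite{Wo71} treated circle bundles. In higher dimensions, Sullivan \cite{Su76} bounded the Euler number in terms of a triangulation, and Gromov \cite{Gr82} in terms of the simplicial volume.

A sharp inequality for manifolds locally isometric to a product of hyperbolic planes was announced by Bucher and Gelander in \cite{BG08} and proved in \cite{BG11}. They decompose the lattice into irreducible factors and apply Margulis' superrigidity theorem to those of higher rank. They then analyze representations of product groups, and discard all but the block diagonal ones by vanishing results for the Euler class. The constant comes from bounded cohomology and proportionality principles. Their later product formula \cite{BG13} is more general, but it too relies on superrigidity and on the vanishing results of \cite{BG11}.

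Harmonic maps give another approach to Milnor's inequality. Hitchin \cite{Hi87} derived it from the fact that a line bundle with a nonzero holomorphic section has nonnegative degree. This method has been widely applied to characteristic classes of degree two; see \cite{HO} for references. Harmonic maps are also used in geometric superrigidity \cite{JY93,MSY93}, where a Bochner formula shows that a harmonic map on a local product is harmonic along each factor.

We apply these two ideas to the Euler class in top degree. The aim of reducing to a sum of plane bundles is taken from \cite{BG08}. Lemma~\ref{lem:bochner} is the known Bochner formula for products (cf.\ \cite[\S 11]{MSY93}), and the holomorphic section in Step~4 is Hitchin's; both arguments are given in full. What appears to be new is the way the splitting is obtained in Steps 2 and 3: it is read off from the Euler form at a single point. Apart from textbook facts (Chern--Weil theory, the Hodge theorem, and the Chern class of a divisor), the only result we quote is Corlette's existence theorem for harmonic metrics.

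\section{Statement of results}

Let $X$ be the hyperbolic plane of curvature $-1$. As in \cite{BG08}, an \emph{$X^n$--manifold} is a connected Riemannian manifold with universal cover $X^n$. We write $\varepsilon(\xi)$ for the real Euler class of an oriented vector bundle, and $\chi(\xi)=\langle\varepsilon(\xi),[M]\rangle$ for its Euler number. If $M$ is not orientable, $\chi(\xi)$ means half the Euler number on the orientation cover.

\begin{theorem}[Bucher--Gelander]\label{thm:main}
Every flat oriented real vector bundle $\xi$ of rank $2n$ over a closed $X^n$--manifold $M$ satisfies
\[
|\chi(\xi)|\le \frac{1}{2^n}\,|\chi(M)|.
\]
\end{theorem}

Passing to a finite cover multiplies both sides by the degree. Since $\PSL(2,\R)^n$ has finite index in the isometry group of $X^n$, we may assume from now on that
\[
M=\Gamma\backslash X^n,\qquad \Gamma<\PSL(2,\R)^n .
\]
Then $TM=T_1\oplus\dots\oplus T_n$, where $T_i$ is the parallel oriented plane field tangent to the $i$-th factor. Let $\omega_i$ be its area form. The manifold $M$ is K\"ahler, with K\"ahler form $\omega=\sum\omega_i$ and complex structure $J$. We have
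\begin{equation}\label{eq:Ti}
\varepsilon(T_i)=-\frac{[\omega_i]}{2\pi},\qquad
\chi(M)=\int_M\varepsilon(T_1)\cdots\varepsilon(T_n)=\frac{\mathrm{Vol}(M)}{(-2\pi)^n}\ne0 .
\end{equation}
Applying Theorem~\ref{thm:main} to $TM$, one recovers the following case of Chern's conjecture.

\begin{corollary}[Bucher--Gelander]
The tangent bundle of a closed $X^n$--manifold has no flat connection. In particular, such a manifold is not affine.
\end{corollary}

We prove Theorem~\ref{thm:main} in a more precise form.

\begin{theorem}\label{thm:split}
Let $M=\Gamma\backslash X^n$ and $\xi$ be as above, and suppose that $\chi(\xi)\neq0$. After passing to a finite cover, $\xi$ is isomorphic, as a real vector bundle, to a sum $L_1\oplus\dots\oplus L_n$ of flat oriented plane bundles such that
\[
\varepsilon(L_i)=c_i\,\varepsilon(T_i),\qquad 0<c_i\le \tfrac12 .
\]
\end{theorem}

Theorem~\ref{thm:main} follows at once. Either $\chi(\xi)=0$, or Whitney's product formula and \eqref{eq:Ti} give
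\[
|\chi(\xi)|=c_1\cdots c_n\,|\chi(M)|\le 2^{-n}|\chi(M)|.
\]

\section{Proof of Theorem \ref{thm:split}}

Let $D$ be the flat connection of $\xi$ and $\rho:\Gamma\to\GL^+(2n,\R)$ its holonomy. Exact sequences of vector bundles split, so replacing $\rho$ by the direct sum of its composition factors changes neither the underlying vector bundle nor $\det\rho$. Multiplying $\rho$ by the positive character $(\det\rho)^{-1/2n}$ does not change the vector bundle either. We may therefore assume that $\rho$ is semisimple, with values in $\SL(2n,\R)$.

A Euclidean metric on $\xi$ determines a decomposition $D=\nabla+\theta$, where $\nabla$ is a metric connection and $\theta$ is a $1$-form with values in symmetric endomorphisms. We also write $\nabla$ for the Levi-Civita connection and for the induced connections on tensors. Let $R$ be the curvature of $\nabla$ on $\xi$. The skew and symmetric parts of the equation $D^2=0$ are
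\begin{equation}\label{eq:flat}
R(u,v)=-[\theta(u),\theta(v)],\qquad (\nabla_u\theta)(v)=(\nabla_v\theta)(u).
\end{equation}
The metric is \emph{harmonic} if $\sum_k(\nabla_{e_k}\theta)(e_k)=0$ for orthonormal frames $(e_k)$ of $TM$. This says that the corresponding equivariant map to the space of inner products is harmonic.

\begin{theorem}[Corlette \cite{Co88}; see also Donaldson \cite{Do87}]\label{thm:corlette}
A flat vector bundle over a closed Riemannian manifold has a harmonic metric if its holonomy representation in $\SL(m,\R)$ is semisimple, that is, has reductive Zariski closure.
\end{theorem}

We fix a harmonic metric on $\xi$.

\subsection*{Step 1. Different factors commute}

\begin{lemma}\label{lem:bochner}
If $u\in T_i$ and $v\in T_j$ with $i\ne j$, then
\[
(\nabla_v\theta)(u)=0,\qquad [\theta(u),\theta(v)]=0 .
\]
Moreover, $(\nabla_e\theta)(e)+(\nabla_{Je}\theta)(Je)=0$ for every unit vector $e\in T_i$.
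\end{lemma}

\begin{proof}
Let $(e_a)$ and $(e_b)$ be local orthonormal frames of $T_i$ and $T_i^\perp$ respectively. Put $\theta_k=\theta(e_k)$ and $\theta_{kl}=(\nabla_{e_k}\theta)(e_l)$, so that $\theta_{kl}=\theta_{lk}$ by \eqref{eq:flat}. Let $\tau=\sum_a\theta_{aa}$. Harmonicity says that $\sum_b\theta_{bb}=-\tau$. With $\langle A,B\rangle=\tr(A^*B)$, the vector field
\[
Y=\sum_{a,b}\big(\langle\theta_a,\theta_{bb}\rangle\, e_a-\langle\theta_a,\theta_{ab}\rangle\, e_b\big)
\]
does not depend on the frames, so it is defined on all of $M$. As $T_i$ and $T_i^\perp$ are parallel, we can compute in frames whose covariant derivatives vanish at a given point. We get
\[
\dv Y=-|\tau|^2-\sum_{a,b}|\theta_{ab}|^2+\sum_{a,b}\big\langle\theta_a,(\nabla^2_{e_a,e_b}\theta-\nabla^2_{e_b,e_a}\theta)(e_b)\big\rangle .
\]
The curvature tensor of the product $X^n$ vanishes on the pair $(e_a,e_b)$. By \eqref{eq:flat}, each term of the last sum therefore equals
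\[
\langle\theta_a,[R(e_a,e_b),\theta_b]\rangle=-\big\langle\theta_a,[[\theta_a,\theta_b],\theta_b]\big\rangle=-\big|[\theta_a,\theta_b]\big|^2 .
\]
Since $\int_M\dv Y=0$, the quantities $\tau$, $\theta_{ab}$ and $[\theta_a,\theta_b]$ all vanish.
\end{proof}

By \eqref{eq:flat} and the lemma, the curvature of $\nabla$ is
\[
R=\sum_{i=1}^nF_i\,\omega_i,\qquad\text{where } F_i=[\theta(Je),\theta(e)]\ \text{ for any unit vector } e\in T_i .
\]
The Euler class of $\xi$ is represented by $\Pf(R/2\pi)$. The forms $\omega_i$ commute and have square zero, so $\Pf(R)$ is $\omega_1\wedge\dots\wedge\omega_n$ times the coefficient of $t_1\cdots t_n$ in the polynomial $\Pf(\sum t_iF_i)$. Since $\chi(\xi)\ne0$, \emph{this coefficient is nonzero at some point}. Let $o\in X^n$ lie above such a point.

\subsection*{Step 2. A lemma on Pfaffians}

\begin{lemma}\label{lem:pf}
Let $A_1,B_1,\dots,A_n,B_n$ be symmetric endomorphisms of an oriented Euclidean space $V$ of dimension $2n$, such that $A_i,B_i$ commute with $A_j,B_j$ for $i\neq j$. Put $F_i=[B_i,A_i]$, and suppose that the monomial $t_1\cdots t_n$ occurs in $P(t)=\Pf(\sum t_iF_i)$. Then $V$ is a direct sum of planes $V_1,\dots,V_n$ such that $F_i$ is a nonzero multiple of a quarter turn on $V_i$ and vanishes on $V_j$ for $j\ne i$.
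\end{lemma}

\begin{proof}
Write $F(t)=\sum t_jF_j$, so that $P^2=\det F$. Suppose that $t_i=0$ and $P(t)\neq0$. Then $F(t)^{-1}$ commutes with $A_i$, and hence
\[
2P\,\frac{\partial P}{\partial t_i}=\det F(t)\cdot\tr\big(F(t)^{-1}[B_i,A_i]\big)=0 .
\]
So the product of $P$ and $\partial P/\partial t_i$ vanishes on the whole hyperplane $t_i=0$. The restriction of $\partial P/\partial t_i$ to this hyperplane is a nonzero polynomial, because it contains the monomial $\prod_{j\ne i}t_j$. Therefore $t_i$ divides $P$. This holds for every $i$, and $P$ has degree $n$, so $P$ is a nonzero multiple of $t_1\cdots t_n$.

The $F_i$ are skew and commute. Hence $V$ is an orthogonal sum of $n$ planes $V_k$ on which $F(t)$ is a quarter turn multiplied by a linear form $\lambda_k(t)$. Thus $P=\pm\lambda_1\cdots\lambda_n$. By unique factorization, after renumbering the planes, $\lambda_k$ is a nonzero multiple of $t_k$.
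\end{proof}

\subsection*{Step 3. The bundle splits}

Over $X^n$, use $D$ to identify $\xi$ with $X^n\times\R^{2n}$, so that the values of $\theta$ and $F_i$ become matrices. Let $u$ be a vector field on the $i$-th factor and let $v\in T_j$ with $j\neq i$. Then $\nabla_vu=0$, and by Lemma~\ref{lem:bochner} the derivative of the matrix $\theta(u)$ along $v$ is
\[
D_v\big(\theta(u)\big)=(\nabla_v\theta)(u)+[\theta(v),\theta(u)]=0 .
\]
So $\theta(u)$ depends only on the $i$-th coordinate of the base point. It follows that, for $u\in T_i$ and $v\in T_j$ with $i\neq j$, the matrices $\theta(u)$ and $\theta(v)$ commute \emph{even when $u$ and $v$ are based at different points}.

Lemma~\ref{lem:pf}, applied at $o$, gives $\R^{2n}=V_1\oplus\dots\oplus V_n$ with
\[
V_i=\im F_i(o)=\bigcap_{j\ne i}\ker F_j(o).
\]
Let $u\in T_i$ be based at any point $x$. The matrix $\theta(u)$ commutes with $F_j(o)$ for all $j\ne i$. It therefore preserves each $V_j$ with $j\neq i$, by the first description, and also $V_i$, by the second.

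Moreover, $\theta(u)$ is a scalar on $V_j$ for $j\ne i$. Indeed, it is symmetric for the metric at $x$, so its restriction to $V_j$ has a real eigenvalue. The eigenspace is invariant under $F_j(o)$, which preserves no line of $V_j$.

Consequently the commutator $F_i(x)$ preserves $V_i$ and vanishes on the other planes. Hence
\[
V_i=\sum_{x\in X^n}\im F_i(x).
\]
Since $F_i(\gamma x)=\rho(\gamma)F_i(x)\rho(\gamma)^{-1}$, this space is $\rho(\Gamma)$-invariant.

We obtain a splitting $\xi=L_1\oplus\dots\oplus L_n$ into flat plane bundles over $M$. Each $L_i$ is preserved by $\theta$, hence by $\nabla=D-\theta$, and the curvature of $\nabla$ on $L_i$ is $F_i\,\omega_i$. After passing to a finite cover, we can orient the $L_i$.

\subsection*{Step 4. The plane bundles}

Fix $i$. The metric and the orientation make $L=L_i$ a Hermitian line bundle with unitary connection $\nabla$. On $L$, the skew endomorphism $F_i$ is multiplication by $\ii f$ for a real function $f$ on $M$. So $\varepsilon(L)$, which is the first Chern class of $L$, is represented by the closed form $-f\omega_i/2\pi$.

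Let $c$ be the mean value of $f$, and solve $\Delta\varphi=f-c$, where $\Delta$ is the Hodge Laplacian. As $\omega_i$ is parallel, $(f-c)\,\omega_i=\Delta(\varphi\,\omega_i)$. A closed form in the image of $\Delta$ is exact, so by \eqref{eq:Ti}
\[
\varepsilon(L)=c\,\varepsilon(T_i).
\]
Here $c\ne0$, because $\chi(\xi)\ne0$. Reversing the orientation of $L$ if necessary, we assume that $c>0$. It remains to show that $c\le\frac12$.

The traceless symmetric endomorphisms of $L$ are the antilinear ones, given by $z\mapsto b\bar z$ in a unitary frame. They form the complex line bundle $L^{2}=L\otimes_{\mathbb C}L$. The traceless part of $\theta|_L$ is thus a $1$-form $\beta$ with values in $L^2$. The formula
\[
s(u)=\beta(u)-\ii\beta(Ju),\qquad u\in T_i,
\]
is complex linear in $u$, so it defines a section $s$ of the complex line bundle $T_i^*\otimes L^2$. The curvature of this bundle has type $(1,1)$, so its connection defines a holomorphic structure.

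\emph{The section $s$ is holomorphic.} Lemma~\ref{lem:bochner} gives $\nabla_vs=0$ for $v\in T_j$, $j\ne i$. For a unit vector $e\in T_i$ and $e'=Je$, the same lemma and \eqref{eq:flat} give
\[
\big(\nabla_es+\ii\nabla_{e'}s\big)(e)
=(\nabla_e\beta)(e)+(\nabla_{e'}\beta)(e')+\ii\big((\nabla_{e'}\beta)(e)-(\nabla_e\beta)(e')\big)=0 .
\]

\emph{The section $s$ is not identically zero.} Otherwise, at any point, $\beta(e')$ and $\beta(e)$ are the maps $z\mapsto b\bar z$ and $z\mapsto\ii b\bar z$ for some $b\in\mathbb C$. Their commutator $F_i$ is multiplication by $-2\ii|b|^2$. Then $f\le0$ everywhere, which contradicts $c>0$.

The zero divisor $Z$ of $s$ is therefore effective, possibly empty. It is Poincar\'e dual to the first Chern class of $T_i^*\otimes L^2$ \cite[Ch.~1, \S1]{GH}, which is $2\varepsilon(L)-\varepsilon(T_i)=(1-2c)[\omega_i]/2\pi$. Thus
\[
0\le\int_Z\omega^{n-1}=\frac{1-2c}{2\pi}\int_M\omega_i\wedge\omega^{n-1}=\frac{1-2c}{2\pi}\,(n-1)!\,\mathrm{Vol}(M).
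\]
Hence $c\le\frac12$. This proves Theorem~\ref{thm:split}, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}
The function $|s|$ on $X^n$ is $\Gamma$-invariant and depends only on the $i$-th coordinate. If $\Gamma$ projects densely to the $i$-th factor of $\PSL(2,\R)^n$, then $|s|$ is constant, $Z$ is empty, and $c_i=\frac12$. When all the projections are dense, as they are for irreducible lattices with $n\ge2$, we recover the result of \cite{BG08,BG11} that $|\chi(\xi)|$ is either $0$ or $2^{-n}|\chi(M)|$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG08} M. Bucher, T. Gelander, Milnor--Wood inequalities for manifolds locally isometric to a product of hyperbolic planes, C. R. Acad. Sci. Paris, Ser. I 346 (2008), 661--666.

\bibitem{BG11} M. Bucher, T. Gelander, The generalized Chern conjecture for manifolds that are locally a product of surfaces, Adv. Math. 228 (2011), 1503--1542.

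\bibitem{BG13} M. Bucher, T. Gelander, Milnor--Wood inequalities for products, arXiv:1201.0332.

\bibitem{Co88} K. Corlette, Flat $G$-bundles with canonical metrics, J. Differential Geom. 28 (1988), 361--382.

\bibitem{Do87} S. K. Donaldson, Twisted harmonic maps and the self-duality equations, Proc. London Math. Soc. 55 (1987), 127--131.

\bibitem{GH} P. Griffiths, J. Harris, Principles of Algebraic Geometry, Wiley, New York, 1978.

\bibitem{Gr82} M. Gromov, Volume and bounded cohomology, Publ. Math. IH\'ES 56 (1982), 5--99.

\bibitem{HO} T. Hartnick, A. Ott, Bounded cohomology, Higgs bundles, and Milnor--Wood inequalities, arXiv:1105.4323.

\bibitem{Hi87} N. J. Hitchin, The self-duality equations on a Riemann surface, Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem{JY93} J. Jost, S.-T. Yau, Harmonic maps and superrigidity, Proc. Sympos. Pure Math. 54, Part 1 (1993), 245--280.

\bibitem{Mi58} J. Milnor, On the existence of a connection with curvature zero, Comment. Math. Helv. 32 (1958), 215--223.

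\bibitem{MSY93} N. Mok, Y.-T. Siu, S.-K. Yeung, Geometric superrigidity, Invent. Math. 113 (1993), 57--83.

\bibitem{Su76} D. Sullivan, A generalization of Milnor's inequality concerning affine foliations and affine manifolds, Comment. Math. Helv. 51 (1976), 183--189.

\bibitem{Wo71} J. W. Wood, Bundles with totally disconnected structure group, Comment. Math. Helv. 46 (1971), 257--273.

\end{thebibliography}

\end{document}
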